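\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{thmA}{Theorem A}

\title{Stable solutions of the weighted Lane--Emden system:\\ independent weights, sign changes and two sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of arbitrary sign of
\[
-\Delta u=\rho_1(x)|v|^{p-1}v,\qquad -\Delta v=\rho_2(x)|u|^{\theta-1}u\qquad\text{in }\R^N .
\]
When the two weights are independent and only their growth is prescribed, the exact threshold for the existence of stable solutions is the Sobolev hyperbola. In particular, stable solutions exist in every dimension $N\ge3$ for some weights lying between two positive constants. When the weights coincide, nonexistence extends up to the Joseph--Lundgren curve. For $\rho_1=\rho_2=1$ and $1<p\le\theta$, we find all exponents and dimensions for which some nontrivial solution is stable outside a compact set. This extends Farina's classification of sign-changing solutions from the equation to the system.
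\end{abstract}

\section{Introduction}

This paper concerns the system
\[
-\Delta u=\rho_1(x)|v|^{p-1}v,\qquad -\Delta v=\rho_2(x)|u|^{\theta-1}u\qquad\text{in }\R^N, \tag{1.1}
\]
where $N\ge3$, $p,\theta>0$ and $p\theta>1$. Solutions are of class $C^2$. They may change sign, and nothing is assumed at infinity. The weights are continuous and satisfy:
\begin{itemize}
\item[$(\star)$] There are $a,b\ge0$ and $c_0>0$ such that $\rho_1(x)\ge c_0|x|^a$ and $\rho_2(x)\ge c_0|x|^b$ in $\R^N$.
\end{itemize}
Throughout we write $n=N-2$ and
\[
\alpha=\frac{2+a+p(2+b)}{p\theta-1},\qquad \beta=\frac{2+b+\theta(2+a)}{p\theta-1},\qquad \delta=\beta-\alpha .
\]
Thus $p\beta=\alpha+2+a$ and $\theta\alpha=\beta+2+b$. With $\sigma=\frac1{p+1}+\frac1{\theta+1}<1$, we have
\[
(1-\sigma)(n-\alpha-\beta)=N-2-\frac{N+a}{p+1}-\frac{N+b}{\theta+1}. \tag{1.2}
\]
So $n=\alpha+\beta$ is the Sobolev hyperbola, and $n<\alpha+\beta$ is the subcritical range.

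\medskip
The potentials of the linearized system are $V_1=p\rho_1|v|^{p-1}$ and $V_2=\theta\rho_2|u|^{\theta-1}$; we set them equal to $0$ where $v=0$, respectively $u=0$. In \cite{Mo,Co,HHM}, stability in an open set $D$ means that the linearized system has a positive solution. More generally, suppose that there are $\xi,\zeta>0$ with
\[
-\Delta\xi\ge V_1\zeta,\qquad -\Delta\zeta\ge V_2\xi\qquad\text{in }D. \tag{1.3}
\]
Then, by Lemma 2.1 below, the Dirichlet Green function $G_D$ satisfies
\[
\iint_{D\times D}G_D(x,y)\,(V_1\phi)(x)\,(V_2\psi)(y)\,dx\,dy\le\Big(\int_DV_1\phi^2\Big)^{\frac12}\Big(\int_DV_2\psi^2\Big)^{\frac12} \tag{1.4}
\]
for all measurable $\phi,\psi\ge0$. We call $(u,v)$ \emph{stable in $D$} if (1.4) holds, and \emph{stable} if $D=\R^N$. Our nonexistence results therefore apply to the usual notion as well.

\begin{thm}
Let $p\theta>1$ and $a,b\ge0$.
\begin{enumerate}[label=\roman*)]
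\item If $N-2\le\alpha+\beta$, then for all weights satisfying $(\star)$ the only stable solution of (1.1) is $u=v=0$.
\item If $N-2>\alpha+\beta$, there are smooth radial weights with
\[
C^{-1}\le\frac{\rho_1(x)}{(1+|x|)^a}\le C,\qquad C^{-1}\le\frac{\rho_2(x)}{(1+|x|)^b}\le C,
\]
for which (1.1) has a positive, bounded, smooth, radial stable solution. Its linearized system has a positive solution.
\end{enumerate}
\end{thm}

The estimate behind part i) also gives a theorem of Bahri--Lions type \cite{BL} for the H\'enon--Lane--Emden system, in the whole subcritical range.

\begin{cor}
Let $p\theta>1$, $\rho_1=|x|^a$ and $\rho_2=|x|^b$ with $a,b\ge0$. If $N-2<\alpha+\beta$, every solution of (1.1) that is stable outside a compact set vanishes identically.
\end{cor}

For equal weights the threshold is different. Put
\[
P(m)=(m^2-\delta^2)^2-16p\theta\alpha\beta(m-\alpha)(m-\beta).
\]
The region on and above the Joseph--Lundgren curve is given by
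\[
N-2>\alpha+\beta\quad\text{and}\quad P(N-2)\ge0. \tag{JL}
\]

\begin{thm}
Let $1<p\le\theta$ and let $\rho_1=\rho_2=\rho$ satisfy $(\star)$ with $a=b$. Suppose that either $N\le10+4a$, or {\rm(JL)} fails and $\rho(x)\le C(1+|x|)^a$. Then the only stable solution of (1.1) is $u=v=0$.
\end{thm}

\begin{thm}
Let $1<p\le\theta$, $\rho_1=\rho_2=1$ and $a=b=0$.
\begin{enumerate}[label=\roman*)]
\item System (1.1) has a nontrivial stable solution if and only if {\rm(JL)} holds.
\item It has a nontrivial solution stable outside a compact set if and only if {\rm(JL)} holds or $N-2=\alpha+\beta$.
\item If $N-2=\alpha+\beta$, a solution is stable outside a compact set if and only if $u\in L^{\theta+1}(\R^N)$ and $v\in L^{p+1}(\R^N)$.
\end{enumerate}
\end{thm}

The model for Theorem 1.3 is the work of Farina \cite{Far}. He classified the solutions of $-\Delta u=|u|^{p-1}u$, of any sign, that are stable outside a compact set; these include all solutions of finite Morse index. D\'avila, Dupaigne, Wang and Wei \cite{DDWW} did the same for the biharmonic equation by means of a monotonicity formula. For the system, the closest results are the following.

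\begin{thmA}
Let $1<p\le\theta$ and $\rho_1=\rho_2=1$.
\begin{enumerate}[label=\roman*)]
\item {\rm(Chen, Dupaigne and Ghergu \cite{CDG}.)} A positive radial solution satisfying (1.3) in $\R^N$ exists if and only if {\rm(JL)} holds. This forces $N\ge11$.
\item {\rm(Dupaigne, Ghergu and Hajlaoui \cite{DGH}.)} If $N\le10$, there is no positive stable solution and, off the Sobolev hyperbola, no positive solution stable outside a compact set. For $N\ge11$, the Joseph--Lundgren curve is the dividing line among asymptotically homogeneous positive solutions.
\end{enumerate}
\end{thmA}

Other related work falls into three groups.
\begin{itemize}
\item Positive stable solutions with equal weights were studied by Cowan \cite{Co}, Hu \cite{Hu}, and Hajlaoui, Harrabi and Mtiri \cite{HHM}. The last paper is our starting point. It covers $N\le10+4a$ when $p>\frac43$, and $N\le6+2a$ for bounded solutions when $p>1$. Up to scaling, its polynomial $H$ is $P$ with $\delta$ replaced by $0$ in the first term.
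\item Mtiri and Ye \cite{MY} excluded positive solutions stable outside a compact set below the Sobolev hyperbola. Power weights were considered by Fazly and Ghoussoub \cite{FG} and by Huang and Zou \cite{HZ}, under additional restrictions on the exponents.
\item The preprint \cite{OA} excludes all positive solutions in the subcritical range when the weights are exact powers. It does not concern general weights or sign-changing solutions.
\end{itemize}

\begin{rem}
Take $N=3$ and $p=\theta=6$. By Theorem 1.1, stable solutions exist for some pair of weights lying between two positive constants. By Theorem 1.2, they never exist if the weights are equal. So the role of dimension $10$ in \cite{Co,Hu,HHM,DGH} depends on the equality of the weights, and is lost if they are only comparable.
\end{rem}

\begin{rem}
We do not determine the supercritical threshold for the exact powers $|x|^a$, $|x|^b$ with $a\ne b$. Theorem 1.1 ii) shows that it cannot be found by an argument that uses only the size of the weights.
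\end{rem}

For positive solutions, the usual tools are the integral bounds for superharmonic functions and the pointwise comparison between $u$ and $v$ of Souplet \cite{S}. Neither is available for sign-changing solutions, and the comparison also needs a relation between the weights. We replace the first by an energy estimate obtained directly from (1.4). We replace the second by the next inequality, whose test functions involve the quotient $\zeta/\xi$.

\begin{prop}
Let $1<p\le\theta$, and let $\alpha,\beta,\delta,P$ be those with $a=b=0$. Let $m>\alpha+\beta$ satisfy one of
\[
{\rm(a)}\ m\le2,\qquad {\rm(b)}\ 3\le m\le2\alpha+8,\qquad {\rm(c)}\ m>2\alpha+8\ \text{ and }\ P(m)<0 .
\]
Then there are $\lambda\in(0,1)$, $C>0$, and exponents $r_1,r_2>1$ and $s_1,s_2\in[0,1)$ with
\[
\alpha r_1+\delta s_1=\beta r_2+\delta s_2=m, \tag{1.5}
\]
for which the following holds. Let $(u,v)$ solve (1.1) in an open set $D$, with $\rho_1=\rho_2\ge0$ continuous. Let $\xi,\zeta\in C^1(D)$ be positive and satisfy $-\Delta\xi\ge\lambda V_1\zeta$ and $-\Delta\zeta\ge\lambda V_2\xi$ weakly. Put
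\[
w=\log\frac\zeta\xi,\qquad K=V_1e^w+V_2e^{-w},\qquad \pi_1=|u|^{r_1}e^{s_1w},\qquad \pi_2=|v|^{r_2}e^{s_2w}.
\]
Then, for every Lipschitz function $\eta$ with compact support in $D$,
\[
\sum_{i=1}^2\int\big(|\nabla\sqrt{\pi_i}|^2+K\pi_i\big)\eta^2\le C\int(\pi_1+\pi_2)|\nabla\eta|^2 . \tag{1.6}
\]
In case {\rm(b)} one can take $s_1=s_2=0$.
\end{prop}

With $s_1=s_2=0$, the computation is essentially that of \cite[Lemma 3.1]{HHM}, which goes back to \cite{HHY}. The factors $e^{s_iw}$ are what allows us to reach the Joseph--Lundgren curve, and to treat exterior domains when $N=3,4$.

\medskip
Section 2 contains the consequences of stability, the energy estimate and the proof of Proposition 1.1. The three theorems and the corollary are proved in Section 3.

\section{Preliminaries}

We write $B_R$ for the ball of radius $R$ centred at $0$, and $G$ for the Newtonian kernel and its convolution operator. For $W_1,W_2\ge0$, let $\cN(W_1,W_2)$ be the norm of $\sqrt{W_1}\,G\sqrt{W_2}$ on $L^2(\R^N)$. Thus stability means $\cN(V_1,V_2)\le1$. Since Green functions increase with the domain, stability passes to subdomains.

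We shall use the standard iteration lemma \cite[Lemma 6.1]{Gi}: if $J\ge0$ is bounded on $[0,1]$ and $J(t)\le\frac12J(t')+C_1(t'-t)^{-k}$ for all $t<t'$, then $J(0)\le C(k)C_1$.

\subsection{Consequences of stability}

\begin{lem}
\begin{enumerate}[label=\roman*)]
\item For any potentials $V_1,V_2\ge0$, (1.3) implies (1.4).
\item If $(u,v)$ is stable outside a compact set and $\varepsilon>0$, then $\cN(1_DV_1,1_DV_2)\le1+\varepsilon$ for $D=\{|x|>R_1\}$ and $R_1$ large.
\item Let $D$ be bounded and open. Let $W_1,W_2\ge0$ be bounded, vanish outside $D$, and satisfy $\cN(W_1,W_2)\le\mu<1$. Then there are $\xi,\zeta\in C^1(D)$ with $\xi,\zeta\ge1$ and
\[
-\Delta\xi=W_1\zeta,\quad -\Delta\zeta=W_2\xi\ \text{ in }D,\qquad \int_D(\xi+\zeta)\le C(D,\mu)\Big(1+\int_D(W_1+W_2)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
i) This is Schur's test. The maximum principle gives $G_D(V_1\zeta)\le\xi$ and $G_D(V_2\xi)\le\zeta$. Integrate
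\[
2\phi(x)\psi(y)\le\phi(x)^2\frac{\xi(y)}{\zeta(x)}+\psi(y)^2\frac{\zeta(x)}{\xi(y)}
\]
against $G_D(x,y)V_1(x)V_2(y)$. Then replace $(\phi,\psi)$ by $(t\phi,\psi/t)$ and optimize in $t>0$.

ii) The explicit Green function of $\{|x|>R_0\}$ is at least $\big(1-(4R_0/R_1)^n\big)G(x,y)$ when $|x|,|y|>R_1\ge4R_0$.

iii) Let $\mathcal T=\sqrt{W_1}\,G\sqrt{W_2}$. The Neumann series gives nonnegative $f,g\in L^2$ with $f=\sqrt{W_2}+\mathcal T^*g$ and $g=\sqrt{W_1}+\mathcal Tf$. Moreover $\|f\|_2^2+\|g\|_2^2\le(1-\mu)^{-2}\int(W_1+W_2)$. Set $\xi=1+G(\sqrt{W_1}\,g)$ and $\zeta=1+G(\sqrt{W_2}\,f)$. Then $f=\sqrt{W_2}\,\xi$ and $g=\sqrt{W_1}\,\zeta$, so the equations hold. The $L^1$ bound follows from the Cauchy--Schwarz inequality, and the regularity from a bootstrap.
\end{proof}

\subsection{Energy estimate}

Let $E=\rho_1|v|^{p+1}+\rho_2|u|^{\theta+1}$. For a cut-off function $\eta$, put
\[
g_u=2\nabla\eta\cdot\nabla u+u\Delta\eta=2\,{\rm div}(u\nabla\eta)-u\Delta\eta ,
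\]
and define $g_v$ in the same way.

\begin{lem}
Let $(u,v)$ solve (1.1), and suppose that $\cN(1_DV_1,1_DV_2)\le\mu<\sqrt{p\theta}$. Then for all $\eta\in C_c^\infty(D)$,
\[
\Big(1-\frac\mu{\sqrt{p\theta}}\Big)\int E\eta^2\le2\int uv|\nabla\eta|^2-2\int g_u\,Gg_v . \tag{2.1}
\]
\end{lem}

\begin{proof}
Let $f_1=-\eta\Delta u$, $f_2=-\eta\Delta v$ and $I=\int f_1Gf_2$. Let $E_1=\int\rho_1|v|^{p+1}\eta^2$ and $E_2=\int\rho_2|u|^{\theta+1}\eta^2$. We have $V_1v\eta=pf_1$ and $V_2u\eta=\theta f_2$. The hypothesis, tested with $v\eta$ and $u\eta$, therefore gives $p\theta I\le\mu\sqrt{p\theta E_1E_2}$. Hence
\[
2I\le\frac\mu{\sqrt{p\theta}}(E_1+E_2).
\]
On the other hand, $Gf_1=u\eta+Gg_u$ and $Gf_2=v\eta+Gg_v$. It follows that
\[
I=E_1+\int u\eta\,g_v+\int g_uGg_v=E_2+\int v\eta\,g_u+\int g_uGg_v .
\]
Add the two expressions and use $\int\eta(ug_v+vg_u)=-2\int uv|\nabla\eta|^2$.
\end{proof}

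\begin{lem}
Assume $(\star)$. If $(u,v)$ is stable, then for all $R>0$,
\[
\int_{B_R}E\le CR^{(1-\sigma)(n-\alpha-\beta)}\Big(\int_{B_{2R}\setminus B_R}E\Big)^{\sigma},\qquad \int_{B_R}E\le CR^{n-\alpha-\beta}. \tag{2.2}
\]
If $(u,v)$ is stable outside a compact set, then $\int_{B_{2R}\setminus B_R}E\le CR^{n-\alpha-\beta}$ for large $R$.
\end{lem}

\begin{proof}
Suppose that $\nabla\eta$ is supported in a set $S\subset B_{4R}\setminus B_{R/2}$, and that $|\nabla\eta|^2+|D^2\eta|\le h^2R^{-2}$ with $h\ge1$. The operator $\nabla G\,{\rm div}$ is bounded on $L^{\theta+1}$ by the Calder\'on--Zygmund theorem. The kernels $\nabla G$ and $G$ have $L^1(B_{8R})$ norms $CR$ and $CR^2$. So the right side of (2.1) is at most
\[
Ch^4R^{-2}\|u\|_{L^{\theta+1}(S)}\|v\|_{L^{(\theta+1)/\theta}(S)} .
\]
Since $p\theta>1$, we have $\frac{\theta+1}\theta<p+1$. H\"older's inequality, $(\star)$ and (1.2) then give
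\[
\int E\eta^2\le Ch^4R^{(1-\sigma)(n-\alpha-\beta)}\Big(\int_SE\Big)^\sigma\le\frac12\int_SE+Ch^{\frac4{1-\sigma}}R^{n-\alpha-\beta}.
\]
This contains the first inequality in (2.2). The second follows from the iteration lemma with $J(t)=\int_{B_{(1+t)R}}E$. For the last assertion, use Lemma 2.1 ii) with $1+\varepsilon<\sqrt{p\theta}$, and iterate on the annuli $B_{(2+t)R}\setminus B_{(1-t/2)R}$.
\end{proof}

\subsection{The polynomial $P$ and the choice of exponents}

In the rest of Section 2 we assume $1<p\le\theta$ and take $a=b=0$ in the definition of $\alpha,\beta$. Then $0\le\delta<2$ and
\[
\begin{gathered}
\alpha(\theta+1)=\beta(p+1)=\alpha+\beta+2,\qquad p\theta\alpha\beta=(\alpha+2)(\beta+2),\\
\alpha(\theta-1)=2+\delta,\qquad \beta(p-1)=2-\delta .
\end{gathered} \tag{2.3}
\]

\begin{lem}
Let $m$ be as in Proposition 1.1. There are $r_i>1$, $s_i\in[0,1)$ and $c_i>2$ $(i=1,2)$ satisfying (1.5) and
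\[
(r_i-c_i)^2<(1-s_i^2)\,c_i(c_i-2), \tag{2.4}
\]
and there are $\kappa>0$ and $\gamma<1$, such that for all $U,V\ge0$ and $w\in\R$,
\[
\begin{aligned}
&c_1U^{r_1-1}V^pe^{s_1w}+\kappa c_2V^{r_2-1}U^\theta e^{s_2w}\\
&\qquad\le\gamma\big(U^{r_1}e^{s_1w}+\kappa V^{r_2}e^{s_2w}\big)\big(pV^{p-1}e^w+\theta U^{\theta-1}e^{-w}\big).
\end{aligned} \tag{2.5}
\]
In case {\rm(b)}, $s_1=s_2=0$.
\end{lem}

\begin{proof}
\emph{Step 1: two sufficient conditions for (2.5).} Assume (1.5) and put $d=s_1-s_2\in(-1,1)$. By (2.3), the following three numbers coincide:
\[
M:=\frac{2r_1+d(\theta-1)}{\theta+1}=\frac{2r_2+d(p-1)}{p+1}=\frac{2m-\delta(s_1+s_2)+2d}{\alpha+\beta+2}. \tag{2.6}
\]
We claim that (2.5) holds in each of the situations
\[
{\rm(I)}\ \ d^2\le4(M-1)\ \text{ and }\ c_1c_2<4p\theta;\qquad {\rm(II)}\ \ M\ge1\ \text{ and }\ c_1c_2<p\theta .
\]
By continuity we may take $U,V>0$. Define $X,Y,Z$ by
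\[
e^{2X}=\frac{c_1V^{p+1}}{c_2U^{\theta+1}},\qquad e^{2Y}=\frac{pV^{p-1}}{\theta U^{\theta-1}}\,e^{2w},\qquad e^{2Z}=\frac{U^{r_1}e^{s_1w}}{\kappa V^{r_2}e^{s_2w}} .
\]
By (2.6), $2Z+MX-dY$ does not depend on $U,V,w$. Choose $\kappa$ so that it vanishes. Then
\[
X+Z=\Big(1-\frac2M\Big)Z+\frac dM\,Y ,
\]
and (2.5) becomes
\[
\sqrt{\frac{c_1c_2}{4p\theta}}\ \cosh(X+Z)\le\gamma\cosh Y\cosh Z .
\]
In situation (I), $(1-2/M)^2+(d/M)^2\le1$, so $|X+Z|\le\sqrt{Y^2+Z^2}$. The convexity of $t\mapsto\cosh\sqrt t$ gives
\[
\cosh\sqrt{Y^2+Z^2}\le\tfrac12\big(\cosh(Y+Z)+\cosh(Y-Z)\big)=\cosh Y\cosh Z .
\]
In situation (II), $|X+Z|\le|Y|+|Z|$, so $\cosh(X+Z)\le2\cosh Y\cosh Z$. This proves the claim.

\smallskip
\emph{Step 2: the choices.} When $s_i=0$ and $r_i>1$, condition (2.4) reads $c_i>\frac{r_i^2}{2(r_i-1)}$, and this implies $c_i>2$.

\emph{Case (a).} Take $s_2=0$, $r_2=m/\beta>1$, and $c_2$ slightly above $\frac{m^2}{2\beta(m-\beta)}$. Take $s_1<1$ close to $1$ and $c_1=r_1=(m-\delta s_1)/\alpha$. Since $m>\alpha+\beta$, we have $2\alpha<m-\delta<2(m-\beta)$. Hence $c_1>2$ and (2.4) holds. At the limiting values of $s_1$ and $c_2$,
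\[
c_1c_2=\frac{(m-\delta)m^2}{2\alpha\beta(m-\beta)}<\frac4{\alpha\beta}<p\theta,\qquad M=\frac{2r_2+p-1}{p+1}>1 .
\]
So (II) holds for nearby values.

\emph{Case (b).} Take $s_1=s_2=0$, $r_1=m/\alpha$, $r_2=m/\beta$, $c_1=2(\alpha+2)/\alpha-\varepsilon$ and $c_2=2(\beta+2)/\beta-\varepsilon$. Then $c_1c_2<4p\theta$, $d=0$ and $M=\frac{2m}{\alpha+\beta+2}>1$, so (I) holds. For small $\varepsilon>0$, condition (2.4) follows from
\[
(m-2\alpha)^2<8(m-\alpha),\qquad (m-2\beta)^2<8(m-\beta).
\]
The first holds because $0<m-2\alpha\le8$. The second holds for the same reason if $m\ge2\beta$. If $m<2\beta$, then $2\beta-m<\delta<2$ and $2(m-\beta)>m-\delta>1$, and it holds again.

\emph{Case (c).} Write $\alpha_1=\alpha$ and $\alpha_2=\beta$, and put
\[
c_i=\frac{m^2-\delta^2}{2\alpha_i(m-\alpha_i)},\qquad h_i=m-c_i\alpha_i=\frac{m(m-2\alpha_i)+\delta^2}{2(m-\alpha_i)} .
\]
Since $m-2\alpha_i>4>\delta$, we have $c_i>2$ and $h_i>0$. The definition of $c_i$ gives $h_i^2=\delta^2+\alpha_i^2c_i(c_i-2)$. Take
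\[
r_i=c_i+\frac{\alpha_ic_i(c_i-2)}{h_i},\qquad s_i=\frac\delta{h_i}\in[0,1).
\]
Then (1.5) holds, and (2.4) holds with equality. The inequality $P(m)<0$ says exactly that $c_1c_2<4p\theta$. As $r_i>c_i$, a small increase of the $c_i$, with $r_i$ and $s_i$ fixed, makes (2.4) strict and preserves $c_1c_2<4p\theta$. Finally, (2.6) gives
\[
M\ge\frac{2m-2\delta-2}{2\alpha+\delta+2}>\frac{4\alpha+10}{2\alpha+4}>2 ,
\]
so (I) holds.
\end{proof}

\subsection{Proof of Proposition 1.1}

Take the constants of Lemma 2.4 and fix $\lambda\in(\gamma,1)$. Test the inequalities for $\xi$ and $\zeta$ with $\phi^2/\xi$ and $\phi^2/\zeta$, and add. With $\ell=\nabla\log(\xi\zeta)$, this gives
\[
\lambda\int K\phi^2\le\int\Big(2\phi\nabla\phi\cdot\ell-\tfrac12\phi^2|\ell|^2-\tfrac12\phi^2|\nabla w|^2\Big).
\]
Therefore, for all $\phi\in H^1$ with compact support in $D$,
\[
\int\Big(\lambda K+\tfrac12|\nabla w|^2\Big)\phi^2\le2\int|\nabla\phi|^2 . \tag{2.7}
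\]
Dropping the term $|\nabla w|^2$ and using $K\ge2\sqrt{V_1V_2}$ gives the inequality of \cite{CG,DFS}. We keep that term.

Write $(r,s,c)=(r_1,s_1,c_1)$. On $\{u\ne0\}$, put $g=\nabla u/u$ and $z=\nabla\log\pi_1=rg+s\nabla w$. Integrands containing $g$ or $z$ are understood to vanish on $\{u=0\}$.

If $r<2$, testing $\Delta u$ with $(u^2+\varepsilon)^{(r-2)/2}u\eta^2$ and applying Fatou's lemma shows that $|u|^{r-2}|\nabla u|^2\in L^1_{\rm loc}$. So $\sqrt{\pi_1}\in H^1_{\rm loc}$ for every $r>1$, and the same regularization justifies the next two inequalities.

The choice $\phi=\sqrt{\pi_1}\,\eta$ in (2.7) gives
\[
\lambda\int K\pi_1\eta^2\le\frac12\int\pi_1\big(|z|^2-|\nabla w|^2\big)\eta^2+2\int\pi_1\eta\,z\cdot\nabla\eta+2\int\pi_1|\nabla\eta|^2 .
\]
Testing the first equation of (1.1) with $|u|^{r-2}u\,e^{sw}\eta^2$ gives, with $\rho=\rho_1=\rho_2$,
\[
\int\pi_1\,g\cdot(z-g)\,\eta^2+2\int\pi_1\eta\,g\cdot\nabla\eta\le\int\rho|u|^{r-1}|v|^pe^{sw}\eta^2 .
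\]
Add $c$ times the second inequality to the first. The gradient terms carrying $\eta^2$ combine into $\frac12\int\pi_1Q\eta^2$ on the left, where
\[
\begin{aligned}
Q&=2c\,g\cdot(z-g)-|z|^2+|\nabla w|^2\\
&=\big(c(c-2)-(r-c)^2\big)|g|^2+2s(c-r)\,g\cdot\nabla w+(1-s^2)|\nabla w|^2 .
\end{aligned}
\]
The determinant of this quadratic form is $(1-s^2)c(c-2)-(r-c)^2$, so it is positive definite by (2.4). Young's inequality absorbs the terms containing $\eta\nabla\eta$. For some $\varepsilon_0>0$ we obtain
\[
\int\big(\lambda K\pi_1+\varepsilon_0|\nabla\sqrt{\pi_1}|^2\big)\eta^2\le c_1\int\rho|u|^{r_1-1}|v|^pe^{s_1w}\eta^2+C\int\pi_1|\nabla\eta|^2 .
\]
The second equation gives in the same way
\[
\int\big(\lambda K\pi_2+\varepsilon_0|\nabla\sqrt{\pi_2}|^2\big)\eta^2\le c_2\int\rho|v|^{r_2-1}|u|^\theta e^{s_2w}\eta^2+C\int\pi_2|\nabla\eta|^2 .
\]
Multiply the last inequality by $\kappa$ and add. By (2.5), the two terms containing $\rho$ sum to at most $\gamma\int K(\pi_1+\kappa\pi_2)\eta^2$. This is the only place where $\rho_1=\rho_2$ is needed. Since $\gamma<\lambda$, (1.6) follows. \qed

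\medskip
We record a lower bound that does not involve $w$. By the weighted arithmetic-geometric mean inequality,
\[
K\pi_1\ge F:=|u|^{r_1}V_1^{\frac{1-s_1}2}V_2^{\frac{1+s_1}2}. \tag{2.8}
\]
Suppose that $F\equiv0$ in an open set where $\rho>0$. Then $uv\equiv0$ there. Near a point where $u\ne0$ we would have $v\equiv0$, which contradicts the second equation, and similarly with $u$ and $v$ exchanged. So $F\equiv0$ implies $u=v=0$.

\section{Proofs of Theorems 1.1--1.3 and Corollary 1.1}

\noindent\textbf{Proof of Theorem 1.1.}
i) If $n<\alpha+\beta$, let $R\to\infty$ in the second inequality of (2.2). If $n=\alpha+\beta$, that inequality gives $E\in L^1(\R^N)$, and the first one then gives $\int E=0$.

\smallskip
ii) We construct $u$ and $v$ so that $-\Delta u$ and $-\Delta v$ are concentrated on alternating shells, and then read off the weights. Put
\[
\omega=\frac{n-\alpha-\beta}2>0,\qquad \tau=\frac{\alpha+\omega}n,\qquad\text{so that}\quad 1-\tau=\frac{\beta+\omega}n .
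\]
Let $\Gamma$ be the Newtonian potential of a smooth nonnegative radial function supported in $\{1<|x|<2\}$, normalized by $\Gamma=1$ on $B_1$. Then $0<\Gamma\le\min(1,C|x|^{-n})$. For large $T$, let $R_k=T^k$ and $S_k=T^{k+\tau}$. For $0<t<n$, define
\[
\Phi_t(x)=\sum_{k\ge0}R_k^{-t}\,\Gamma\Big(\frac x{R_k}\Big),\quad \Psi_t(x)=\sum_{k\ge0}S_k^{-t}\,\Gamma\Big(\frac x{S_k}\Big),\quad \varphi_t(x)=(1+|x|^2)^{-\frac t2}.
\]
These functions are smooth and superharmonic. With constants depending on $T$, both $\Phi_t$ and $\Psi_t$ are comparable to $\varphi_t$, and their Laplacians are $O(\varphi_{t+2})$. Also,
\[
-\Delta\varphi_t=t\big(N+(n-t)|x|^2\big)(1+|x|^2)^{-\frac t2-2}
\]
is comparable to $\varphi_{t+2}=(1+|x|^2)^{-t/2-1}$. For small $\varepsilon_1,\varepsilon_2>0$, set
\[
\begin{aligned}
u&=\Phi_\alpha+\varepsilon_2\varphi_\alpha,&\qquad v&=\Psi_\beta+\varepsilon_2\varphi_\beta,\\
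\xi&=\Phi_{\alpha+\omega}+\varepsilon_1\varphi_{\alpha+\omega},&\qquad \zeta&=\Psi_{\beta+\omega}+\varepsilon_1\varphi_{\beta+\omega}.
\end{aligned}
\]
Define $\rho_1=-\Delta u/v^p$ and $\rho_2=-\Delta v/u^\theta$. They have the stated growth, because $p\beta-\alpha-2=a$ and $\theta\alpha-\beta-2=b$. The potentials are $V_1=-p\Delta u/v$ and $V_2=-\theta\Delta v/u$.

On the shell $R_k<|x|<2R_k$ we have $\Psi_\beta\ge S_k^{-\beta}$. There, with $C$ independent of large $T$,
\[
\Psi_{\beta+\omega}\le\sum_{j\ge k}S_j^{-\beta-\omega}+C\sum_{j<k}S_j^{\tau n}R_k^{-n}\le CS_k^{-\beta-\omega},
\]
since $S_{k-1}^{\tau n}R_k^{-n}=S_k^{-(1-\tau)n}$. On the shell $S_k<|x|<2S_k$ we have likewise $\Phi_\alpha\ge R_{k+1}^{-\alpha}$ and $\Phi_{\alpha+\omega}\le CR_{k+1}^{-\alpha-\omega}$, since $R_k^{(1-\tau)n}S_k^{-n}=R_{k+1}^{-\tau n}$. On the respective shells, therefore,
\[
\frac{\Psi_{\beta+\omega}}{\Psi_\beta}\le CT^{-\tau\omega}R_k^{-\omega},\qquad \frac{\Phi_{\alpha+\omega}}{\Phi_\alpha}\le CT^{-(1-\tau)\omega}S_k^{-\omega}.
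\]
Fix $T$ large and then $\varepsilon_1$ small. For every $\varepsilon_2$ we get $2p\,\zeta/v\le R_k^{-\omega}$ on the first shells, and $2\theta\,\xi/u\le S_k^{-\omega}$ on the second. The Laplacians of $\Phi_t$ and $\Psi_t$ are supported on these shells. Hence, in all of $\R^N$,
\[
2p\,\frac\zeta v\,(-\Delta\Phi_\alpha)\le-\Delta\Phi_{\alpha+\omega},\qquad 2\theta\,\frac\xi u\,(-\Delta\Psi_\beta)\le-\Delta\Psi_{\beta+\omega}.
\]
Moreover $\zeta/v+\xi/u\le C_T\varphi_\omega$, uniformly in $\varepsilon_2$. For $\varepsilon_2$ small enough, this gives
\[
2p\,\frac\zeta v\,\varepsilon_2(-\Delta\varphi_\alpha)\le-\varepsilon_1\Delta\varphi_{\alpha+\omega},\qquad 2\theta\,\frac\xi u\,\varepsilon_2(-\Delta\varphi_\beta)\le-\varepsilon_1\Delta\varphi_{\beta+\omega}.
\]
Adding, we find $-\Delta\xi\ge2V_1\zeta$ and $-\Delta\zeta\ge2V_2\xi$. So $\cN(V_1,V_2)\le\frac12$, and $(u,v)$ is stable.

Finally, Lemma 2.1 iii) gives positive solutions $(\xi_k,\zeta_k)$ of the linearized system in $B_k$. Normalize them by $\xi_k(0)+\zeta_k(0)=1$. By Harnack's inequality for $\xi_k+\zeta_k$, a subsequence converges to a nontrivial nonnegative entire solution. Both components are positive, by the strong maximum principle and $V_1,V_2>0$. \qed

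\bigskip\noindent\textbf{Proof of Corollary 1.1.}
Let $\eta=\eta_0(\cdot/R)$, where $0\le\eta_0\le1$, $\eta_0=1$ on $B_1$ and $\eta_0\in C_c^\infty(B_2)$. Put
\[
\mathcal B(R)=\int_{B_{2R}\setminus B_R}\Big(E+|\nabla u||\nabla v|+\frac{|u||\nabla v|+|v||\nabla u|}R\Big).
\]
We use the Rellich--Pohozaev identity \cite{Mi}. Multiplying the two equations by $\eta\,x\cdot\nabla v$ and $\eta\,x\cdot\nabla u$ gives
\[
\frac{N+a}{p+1}\int\rho_1|v|^{p+1}\eta+\frac{N+b}{\theta+1}\int\rho_2|u|^{\theta+1}\eta=(N-2)\int\eta\,\nabla u\cdot\nabla v+O(\mathcal B(R)).
\]
Multiplying them by $\eta v$ and $\eta u$ shows that the three integrals above differ by $O(\mathcal B(R))$. In view of (1.2),
\[
|n-\alpha-\beta|\int_{B_R}E\le C\mathcal B(R). \tag{3.1}
\]
This holds for every solution with these weights.

Now let $u_R(x)=R^\alpha u(Rx)$ and $v_R(x)=R^\beta v(Rx)$, which solve the same system. By Lemma 2.3, they are bounded in $L^{\theta+1}$ and $L^{p+1}$ respectively on $B_4\setminus B_{1/2}$. By elliptic regularity, they are bounded on $B_2\setminus B_1$ in $W^{2,(p+1)/p}$ and $W^{2,(\theta+1)/\theta}$ respectively. The Gagliardo--Nirenberg inequality then bounds $\nabla u_R$ in $L^q$ and $\nabla v_R$ in $L^{q'}$, where
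\[
\frac2q=\frac p{p+1}+\frac1{\theta+1},\qquad \frac2{q'}=\frac\theta{\theta+1}+\frac1{p+1}.
\]
These exponents are conjugate. Hence $\mathcal B(R)\le CR^{n-\alpha-\beta}\to0$, and (3.1) gives $E\equiv0$. \qed

\bigskip\noindent\textbf{Proof of Theorem 1.2.}
In this proof $\alpha,\beta,\delta,P$ are those with $a=b=0$. Put $\nu=1+a/2$. The exponents of the weighted problem are then $\nu\alpha$ and $\nu\beta$. By homogeneity, (JL) means that $n/\nu>\alpha+\beta$ and $P(n/\nu)\ge0$.

If $n/\nu<2\alpha+8$, take $m=2\alpha+8$. This includes the case $N\le10+4a$. Otherwise $P(n/\nu)<0$, and we take $m$ slightly larger than $n/\nu$. In both cases Proposition 1.1 applies, and $\nu m>n$.

For $R\ge1$, the functions $u_R=R^{\nu\alpha}u(R\,\cdot)$ and $v_R=R^{\nu\beta}v(R\,\cdot)$ form a stable solution with weight $\rho_R=R^{-a}\rho(R\,\cdot)$. Its potentials are
\[
V_{1,R}=R^{2-\nu\delta}V_1(R\,\cdot),\qquad V_{2,R}=R^{2+\nu\delta}V_2(R\,\cdot).
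\]
Below, constants do not depend on $R$. By (2.2),
\[
\int_{B_3}\rho_R\big(|v_R|^{p+1}+|u_R|^{\theta+1}\big)\le C. \tag{3.2}
\]
Apply Lemma 2.1 iii) in $B_3$ with $W_i=\lambda V_{i,R}1_{B_3}$. Let $w,K,\pi_i$ be the corresponding quantities for $(u_R,v_R)$, and put $\pi=\pi_1+\pi_2$. Let $A_t=\{1-\frac t2<|x|<2+t\}$ for $0\le t\le1$. We claim that for some fixed $\varepsilon\in(0,1)$,
\[
\int_{A_1}\pi^\varepsilon\le C. \tag{3.3}
\]
Since $\rho_R\ge c$ on $A_1$, (3.2) bounds $u_R$ and $v_R$ in $L^1(A_1)$. If $N\le10+4a$, then $s_1=s_2=0$, and (3.3) follows. Otherwise $\rho_R\le C$ in $B_3$, so (3.2) bounds $V_{i,R}$ in $L^1(B_3)$. Lemma 2.1 iii) then gives $\int_{B_3}e^w\le\int_{B_3}\zeta\le C$, and (3.3) follows from H\"older's inequality.

For $t<t'$, (1.6), Sobolev's inequality and interpolation give
\[
\|\pi\|_{L^{N/n}(A_t)}\le\frac C{(t'-t)^2}\|\pi\|_{L^1(A_{t'})}\le\frac12\|\pi\|_{L^{N/n}(A_{t'})}+\frac C{(t'-t)^k}\Big(\int_{A_1}\pi^\varepsilon\Big)^{\frac1\varepsilon}
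\]
for some $k>0$. The iteration lemma yields $\int_{A_0}\pi\le C$. A further use of (1.6), with $\eta=1$ on $B_1$ and $\eta$ supported in $B_2$, gives $\int_{B_1}K\pi_1\le C$.

By (1.5), the function $F$ in (2.8) rescales as $R^{\nu m+2}F(R\,\cdot)$. In the original variables, therefore,
\[
\int_{B_R}F\le CR^{\,n-\nu m}\to0\qquad\text{as }R\to\infty .
\]
Hence $F\equiv0$ and $u=v=0$. \qed

\bigskip\noindent\textbf{Proof of Theorem 1.3.}
Part i) follows from Theorem 1.2 and Theorem A i).

Suppose that $n=\alpha+\beta$, $u\in L^{\theta+1}$ and $v\in L^{p+1}$. The H\"older and Hardy--Littlewood--Sobolev inequalities give
\[
\cN(1_DV_1,1_DV_2)\le C\|v\|_{L^{p+1}(D)}^{\frac{p-1}2}\|u\|_{L^{\theta+1}(D)}^{\frac{\theta-1}2}.
\]
So $(u,v)$ is stable outside a large ball. Nontrivial solutions of this kind exist \cite{Li}. This proves the ``if'' statements in ii) and iii).

For the converses, let $(u,v)$ be stable outside a compact set and suppose that (JL) fails. By Corollary 1.1, we may assume $n\ge\alpha+\beta$. Like Farina \cite{Far}, we establish decay at infinity and then use the Pohozaev identity.

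\smallskip
\emph{Step 1: the scale-invariant bound.} Let $\mathcal M=|u|^{1/\alpha}+|v|^{1/\beta}$. We claim that every solution stable in an open set $D\ne\R^N$ satisfies $\mathcal M\le C/{\rm dist}(\cdot,\partial D)$, with $C=C(N,p,\theta)$.

Suppose not. The doubling lemma \cite[Lemma 5.1]{PQS} and a rescaling give solutions stable in $B_k$, with $\mathcal M(0)=1$ and $\mathcal M\le2$ in $B_k$. A subsequence converges in $C^2_{\rm loc}$ to a nontrivial entire solution. This limit is stable, because the potentials converge locally uniformly and $G_{B_k}\uparrow G$. That contradicts Theorem 1.2.

Together with interior gradient estimates, the claim gives, for large $|x|$,
\[
|u|+|x||\nabla u|\le C|x|^{-\alpha},\qquad |v|+|x||\nabla v|\le C|x|^{-\beta}. \tag{3.4}
\]

\smallskip
\emph{Step 2: the critical case.} Let $n=\alpha+\beta$. Take $R_1$ from Lemma 2.1 ii), with $1+\varepsilon<\sqrt{p\theta}$. Apply (2.1) with a cut-off $\eta$ that has a fixed profile on $B_{3R_1}$, vanishes on $B_{2R_1}$, equals $1$ on $B_R\setminus B_{3R_1}$, and decreases to $0$ in $B_{2R}\setminus B_R$.

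Split $g_u=g_u^0+g_u^R$ into its inner and outer parts, and likewise $g_v$. The inner parts do not depend on $R$. By (3.4),
\[
\|g_u^R\|_{L^1}\le CR^{n-\alpha},\qquad \|Gg_u^R\|_{L^\infty}\le CR^{-\alpha},\qquad \|Gg_v^R\|_{L^\infty}\le CR^{-\beta}.
\]
So the right side of (2.1) stays bounded as $R\to\infty$, and $E\in L^1(\R^N)$. This proves iii).

From now on $n>\alpha+\beta$. Then Proposition 1.1 applies with $m=n$, since $n$ is an integer and $P(n)<0$.

\smallskip
\emph{Step 3: $u=o(|x|^{-\alpha})$ and $v=o(|x|^{-\beta})$.} Suppose not. By (3.4), some sequence of rescalings $\big(R^\alpha u(R\,\cdot),R^\beta v(R\,\cdot)\big)$ with $R\to\infty$ converges in $C^2_{\rm loc}(\R^N\setminus\{0\})$ to a nontrivial solution. Within this step we call the limit $(u,v)$. It satisfies (3.4) for all $x\ne0$, and $\cN(V_1,V_2)\le1$ by Lemma 2.1 ii). Moreover $V_1\le C|x|^{\delta-2}$ and $V_2\le C|x|^{-\delta-2}$.

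Since $\delta<n$, Schur's test with $\xi=|x|^{-(n-\delta)/2}$ and $\zeta=|x|^{-(n+\delta)/2}$ shows that $\cN(|x|^{\delta-2},|x|^{-\delta-2})<\infty$. Put
\[
W_1=\lambda V_1+\varepsilon|x|^{\delta-2},\qquad W_2=\lambda V_2+\varepsilon|x|^{-\delta-2}.
\]
As $G\ge0$, we have $\cN(W_1,W_2)\le\lambda+C\sqrt\varepsilon$. Fix $\varepsilon>0$ so that this is less than $1$. For large $R$, let $(\xi,\zeta)$ be given by Lemma 2.1 iii) for these potentials in $D=\{R^{-3}<|x|<R^3\}$.

Fix $x_0$ with $R^{-2}\le|x_0|\le R^2$. For $y\in B_{1/2}$, put
\[
\tilde\xi(y)=\xi(x_0+|x_0|y),\qquad \tilde\zeta(y)=|x_0|^\delta\zeta(x_0+|x_0|y).
\]
These functions solve $-\Delta\tilde\xi=\tilde W_1\tilde\zeta$ and $-\Delta\tilde\zeta=\tilde W_2\tilde\xi$, where $\tilde W_1,\tilde W_2$ lie between two fixed positive constants. Harnack's inequality for their sum gives $\tilde\zeta(0)\le C\int_{B_{1/4}}(\tilde\xi+\tilde\zeta)$. The mean value inequality gives $\int_{B_{1/4}}\tilde\xi\le C\tilde\xi(0)$, and Green's representation gives $\int_{B_{1/4}}\tilde\zeta\le C\tilde\xi(0)$. Hence $e^w\le C|x|^{-\delta}$ for $R^{-2}\le|x|\le R^2$, uniformly in $R$.

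Since $s_i\ge0$, (1.5) now gives $\pi_1+\pi_2\le C|x|^{-n}$ in that annulus. Use (1.6) and (2.8) with
\[
\eta=\min\Big\{1,\Big(2-\frac{|\log|x||}{\log R}\Big)_+\Big\}.
\]
We obtain
\[
\int_{1/R<|x|<R}F\le C\int|x|^{-n}|\nabla\eta|^2\le\frac C{\log R}.
\]
So $F\equiv0$ and the limit is trivial, a contradiction.

\smallskip
\emph{Step 4: faster decay and conclusion.} Since $\delta<n$, we can choose $\varepsilon$ with $\frac12(n-\alpha-\beta)<\varepsilon<n-\beta$. For $t>0$, let
\[
\bar u=|x|^{-\alpha-\varepsilon}+t|x|^{-\alpha},\qquad \bar v=|x|^{-\delta}\bar u .
\]
Then $-\Delta\bar u\ge c|x|^{-2}\bar u$ and $-\Delta\bar v\ge c|x|^{-2}\bar v$, with $c>0$ independent of $t$. By Step 3, (2.3) and $p>1$, there is $R_2$, independent of $t$, such that
\[
|v|^{p-1}\bar v\le\tfrac c2|x|^{-2}\bar u,\qquad |u|^{\theta-1}\bar u\le\tfrac c2|x|^{-2}\bar v\qquad\text{for }|x|\ge R_2 .
\]
The function $\max(|u|/\bar u,|v|/\bar v)$ tends to $0$ at infinity. Suppose that its maximum $L>0$ over $\{|x|\ge R_2\}$ is attained at an interior point, say by $|u|/\bar u$. At that point,
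\[
cL|x|^{-2}\bar u\le-L\Delta\bar u\le-\Delta|u|\le|v|^p\le\tfrac c2L|x|^{-2}\bar u ,
\]
which is impossible. So the maximum is attained on $|x|=R_2$, and it is bounded independently of $t$.

Letting $t\to0$ gives $|u|\le C|x|^{-\alpha-\varepsilon}$ and $|v|\le C|x|^{-\beta-\varepsilon}$. Interior estimates give the corresponding bounds for the gradients. Thus
\[
\mathcal B(R)\le CR^{\,n-\alpha-\beta-2\varepsilon}\to0 ,
\]
and (3.1) shows that $u=v=0$. This completes the proof of ii). \qed

\end{document}
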